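\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\PSL{{\rm PSL}}
\def\GL{{\rm GL}}
\def\sQ{\mathcal{Q}}
\def\sD{\mathcal{D}}
\def\sM{\mathcal{M}}
\def\fa{\mathfrak{a}}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ptfrac}[2]{\left(\tfrac{#1}{#2}\right)}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
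\numberwithin{equation}{section}

\begin{document}

\title[Modular functions whose periods are mock modular]{The modular functions whose periods generate\\ mock modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Duke, Imamo\=glu, and T\'oth, completed at square discriminants by Bruinier, Funke, and Imamo\=glu and by Andersen, the traces of cycle integrals of a polynomial in $j$ with vanishing constant Fourier coefficient are the coefficients of a mock modular form of weight $1/2$. We find the exact range of this theorem. Let $f$ be a modular function with vanishing constant coefficient, finitely many singularities of any type modulo the modular group, and arbitrary growth at the cusp. We prove that the traces of $f$ generate a mock modular form if and only if $f$ is holomorphic and $\log^+|f(x+iy)|=o(y^2)$. The shadow is weakly holomorphic only when $f$ is a polynomial in $j$. For functions with poles, where mock modularity therefore fails, we give an explicit modular completion of the generating series.
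\end{abstract}

\maketitle

\section{Introduction}
Write $\Gamma=\PSL_2(\Z)$, and let $\sQ_\Delta$ consist of all integral binary quadratic forms $Q=[a,b,c]$ whose discriminant $\Delta(Q)=b^2-4ac$ equals $\Delta$. For $z=x+iy\in\H$ put
\[
 Q_z:=\frac{a|z|^2+bx+c}{y}.
\]
When $\Delta>0$ the equation $Q_z=0$ defines a geodesic $S_Q$. We orient it so that $\sqrt\Delta\,dz/Q(z,1)$ is the element of arc length, and we set $C_Q:=\Gamma_Q\backslash S_Q$. Let $\sD$ be the set of positive integers congruent to $0$ or $1$ modulo $4$. Throughout, $D$ and $E$ denote positive fundamental discriminants (possibly $1$), and $\chi_D$ is the genus character on $\sQ_{dD}$. We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, and $v=\im\tau$.

Zagier \cite{Z} showed that twisted traces of singular moduli are coefficients of the weight $3/2$ weakly holomorphic forms $g_N=q^{-N}+O(1)$, $N\in\sD$. Duke, Imamo\=glu, and T\'oth \cite{DIT} constructed mock modular forms $f_N$ of weight $1/2$ with shadows $2g_N$. For nonsquare $dD$ they identified the $d$-th coefficient of $f_D$ as a trace of integrals of $j-744$ over the closed geodesics $C_Q$. For square $dD$ these integrals diverge. Bruinier, Funke, and Imamo\=glu \cite{BFI} treated this case with a regularized theta lift, which applies to harmonic Maass forms of weight $0$ on any congruence subgroup. Andersen \cite{A} instead subtracted two terms from the integrand, and so expressed every coefficient of $f_D$ by convergent integrals.

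There are now analogues in positive weight for harmonic Maass forms \cite{AS2}, nearly holomorphic forms \cite{LZ}, and meromorphic forms \cite{BFIL,ABS}. The CM values of meromorphic modular functions are studied in \cite{AS1}, and the weight $1/2$ lift of modular functions with simple poles is proposed in the introduction of \cite{BFI}. These works prove modularity for a given class of inputs. Here we also prove a converse, and determine precisely which modular functions can replace $j-744$ in Andersen's theorem.

Let $\sM$ be the space of $\Gamma$-invariant functions $f$ which are holomorphic on $\H$ outside finitely many $\Gamma$-orbits, and whose expansion
\[
 f(z)=\sum_{m\in\Z}c_f(m)e(mz)\qquad(y\text{ large})
\]
has $c_f(0)=0$. (For the constant function see \cite{DIT,BFI}.) Essential singularities are allowed, both in $\H$ and at the cusp. The principal part $f^-(z):=\sum_{m>0}c_f(-m)e(-mz)$ is entire, so we may define
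\[
 P_f(z):=f^-(z)-f^-(\bar z)=2\sum_{m>0}c_f(-m)\sinh(2\pi my)\,e(-mx).
\]
Following \cite{A}, we put $f_Q(z):=f(z)-\sum_\alpha P_f(\gamma_\alpha z)$, where $\alpha$ runs over the roots of $Q$ in $\P^1(\Q)$, if any, and $\gamma_\alpha\in\Gamma$ sends $\alpha$ to $\infty$. (The sign in $e(-mx)$ is that of the Poincar\'e series in \cite[\S3]{A}.) Define
\begin{equation}\label{eq:trace}
 \Tr_{d,D}(f):=\frac1{2\pi}\sum_{Q\in\Gamma\backslash\sQ_{dD}}\chi_D(Q)\int_{C_Q}f_Q(z)\frac{dz}{Q(z,1)},
 \qquad F_{f,D}(\tau):=\sum_{d\in\sD}\Tr_{d,D}(f)\,q^d.
\end{equation}
The integrals converge at the cusps, because $f-P_f$ decays exponentially as $y\to\infty$ and $P_f=O(y)$ as $y\to0$. If $S_Q$ meets singularities of $f$, the integral of $f$ means the average of the two integrals obtained by indenting the path to the left and to the right.

We place no growth condition on shadows. Let $g=\sum_{d\equiv0,1(4)}b(d)q^{-d}$ be holomorphic on $\H$ and of weight $3/2$ for $\Gamma_0(4)$, where the sum may be infinite in both directions. Put
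\[
 g^*(\tau):=\sum_{d\geq0}\bar{b(d)}\,q^d\int_0^ve^{4\pi dt}\frac{dt}{\sqrt t}-\sum_{d<0}\bar{b(d)}\,q^d\int_v^\infty e^{4\pi dt}\frac{dt}{\sqrt t},
\]
so that $2i\sqrt v\,\bar{\partial_{\bar\tau}g^*}=g$. A holomorphic function $F=\sum_{d\in\sD\cup\{0\}}A(d)q^d$ on $\H$ is called \emph{mock modular} with shadow $g$ if $F+g^*$ has weight $1/2$ for $\Gamma_0(4)$. For weakly holomorphic $g$ this is the usual notion.

\begin{theorem}\label{thm:main}
Let $D>0$ be a fundamental discriminant and let $f\in\sM$. Then $F_{f,D}$ converges on $\H$, and the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $F_{f,D}$ is mock modular.
\item Some mock modular form $\sum A(d)q^d$ has $A(d)=\Tr_{d,D}(f)$ whenever $dD$ is not a square.
\item $f$ is holomorphic on $\H$, and $\max_x\log^+|f(x+iy)|=o(y^2)$ as $y\to\infty$.
\end{enumerate}
When these hold, every form as in {\upshape(ii)} has shadow
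\begin{equation}\label{eq:lambda}
 2\sum_{k\geq1}\bar{\lambda_k}\,g_{k^2D},\qquad\text{where }\ \lambda_k:=k\sum_{l\geq1}\pfrac Dl c_f(-kl).
\end{equation}
This shadow is weakly holomorphic if and only if $f\in\C[j]$.
\end{theorem}

Let $j_m=e(-mz)+O(e(z))$, $m\geq 1$, be the usual polynomials in $j$. For $f=j_1$ we recover \cite[Theorem 1]{A}. The function $\sum_me^{-m^\alpha}j_m$ is holomorphic for every $\alpha>1$, and its traces are mock modular exactly when $\alpha>2$. The traces of $1/j$ are not mock modular for any $D$, however one defines them at square discriminants. Taking the zero form in (ii), we also see that $f\in\sM$ is determined by its traces over closed geodesics, for any single $D$.

Singularities therefore require a completion of a different kind. Every $f\in\sM$ is the sum of $\sum_mc_f(-m)j_m$ and a function vanishing at the cusp. Together with Theorem \ref{thm:main}, the next result thus completes $F_{f,D}$ for every $f\in\sM$ which satisfies the growth condition in (iii), and in particular for all rational functions of $j$ in $\sM$. For $z,w\in\H$ put
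\[
 Q_{z,w}:=\frac{2i}{z-\bar w}\Big(az\bar w+\frac b2(z+\bar w)+c\Big).
\]
We use the convention $\sgn0=0$, and write $d\mu=y^{-2}dx\,dy$.

\begin{theorem}\label{thm:completion}
Suppose that $f\in\sM$ vanishes at the cusp. For $d\equiv0,1\pmod4$ let
\[
 \beta_d(v):=\frac i2\sum_{w\in\Gamma\backslash\H}\frac1{|\Gamma_w|}\sum_{0\neq Q\in\sQ_{dD}}\chi_D(Q)\Res_{z=w}\bigg(f(z)\,\frac{\sgn Q_w-\erf\big(2\sqrt{\pi v/D}\,Q_{z,w}\big)}{Q(z,1)}\bigg).
\]
Then
\[
 F_{f,D}(\tau)+\delta_{D,1}\frac{\sqrt v}\pi\int_{\Gamma\backslash\H}f\,d\mu+\sum_{d\equiv0,1(4)}\beta_d(v)\,q^d
\]
is a smooth function of weight $1/2$ for $\Gamma_0(4)$. The integral is a principal value, taken by removing small hyperbolic discs about the singularities.
\end{theorem}

\begin{remark}
Only the singularities of $f$ and, for $d<0$, the CM points of discriminant $dD$ contribute to $\beta_d$. The proof of Theorem \ref{thm:completion} carries the method of \cite{BFI,BFIL,ABS} over to this setting. The main work of the paper is the implication (ii)$\Rightarrow$(iii) of Theorem \ref{thm:main}.
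\end{remark}

Section \ref{sec:forms} contains two lemmas on quadratic forms. In Section \ref{sec:mock} we study infinite combinations of the $f_N$, and we decompose the traces using Poincar\'e series. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. There we sum the traces against Sali\'e sums and an oscillating weight. The result is small for a mock modular form, but it detects the singularities of $f$ at a given distance from the CM points of a given discriminant. Theorem \ref{thm:completion} is proved in Section \ref{sec:completion}.

\section{Binary quadratic forms}\label{sec:forms}
We let $g\in\GL_2(\R)$ act on real forms by $gX=|\det g|\,X\circ g^{-1}$, and on $\H$ by the linear fractional transformation, applied to $\bar z$ if $\det g<0$. Then
\begin{equation}\label{eq:basic}
 \Delta(gX)=\Delta(X),\qquad(gX)_{gz}=X_z,\qquad|X(z,1)|^2=y^2\big(X_z^2+\Delta(X)\big).
\end{equation}
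The differential $dz/X(z,1)$ is invariant when $\Gamma$ acts on both $z$ and $X$. Recall that $\chi_D(Q)=\ptfrac Dr$ if $Q\in\sQ_{dD}$ represents an integer $r$ prime to $D$, and that $\chi_D(Q)=0$ if there is no such $r$. We extend $\chi_D$ by zero to forms for which $\Delta(Q)/D$ is not an integer congruent to $0$ or $1$ modulo $4$. It is invariant under $\GL_2(\Z)$ and under $Q\mapsto-Q$.

Let $\fa$ be the arc of the unit circle from $e^{\pi i/3}$ to $e^{2\pi i/3}$. For $d\in\sD$ define
\[
 \Psi_{d,D}(z):=\sum_{\substack{Q\in\sQ_{dD}\\ \sgn a\neq\sgn c}}\chi_D(Q)(\sgn a-\sgn c)\,\omega_Q(z),\qquad
 \omega_Q(z):=\frac1{Q(z,1)}-\begin{cases}0&\text{if }ac<0,\\1/c&\text{if }a=0,\\1/(az^2)&\text{if }c=0.\end{cases}
\]
The series converges absolutely and locally uniformly on $\H$. Replacing $[a,b,c]$ by $[c,-b,a]$ gives
\begin{equation}\label{eq:anti}
 z^{-2}\Psi_{d,D}(-1/z)=-\Psi_{d,D}(z).
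\end{equation}
For nonsquare discriminants the next lemma expresses the known relation between cycle integrals and rational period functions \cite[Theorem 5]{DIT}. For $d=D=1$ it is equivalent to the digamma formula of Zagier given in \cite{BFI}.

\begin{lemma}\label{lem:arc}
If $f\in\sM$ is holomorphic on $\H$, then for all $d\in\sD$ we have
\[
 \Tr_{d,D}(f)=\frac1{8\pi}\int_\fa f(z)\Psi_{d,D}(z)\,dz\ll_\epsilon(dD)^\epsilon\max_\fa|f|.
\]
\end{lemma}

\begin{proof}
Since $c_f(0)=0$ we have $\int_\fa f\,dz=0$, and substituting $-1/z$ for $z$ gives $\int_\fa fz^{-2}dz=0$. So the terms subtracted in $\omega_Q$ do not affect the integral.

The translates $\gamma\fa$, $\gamma\in\Gamma$, are the oriented edges of a tree, each occurring once, and $\fa$ is the only edge crossing the imaginary axis. We claim that the integral in \eqref{eq:trace} equals the integral of $f\,dz/Q(z,1)$ over a chain in this tree, taken modulo $\Gamma_Q$, which depends equivariantly on $Q$ and contains $\fa$ with multiplicity $\frac12(\sgn a-\sgn c)$. Since each edge has two orientations, the formula then follows by unfolding.

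If $dD$ is not a square, take the path in the tree with the same endpoints as $S_Q$ and apply Cauchy's theorem. If $dD$ is a square, split $S_Q$ at a point $z_0$ and consider one of its ends. Moving this end to $\infty$, we may suppose that $S_Q$ is the vertical line through $z_0=x_0+iy_0$. Then
\[
 \int_{y_0}^\infty(f-P_f)(x_0+iy)\frac{dy}y-\int_0^{y_0}P_f(x_0+iy)\frac{dy}y=\frac12\sum_\pm\int_{z_0}^{z_0\pm\infty}f(z)\frac{dz}{z-x_0}.
\]
To see this, rotate the two horizontal rays upward for $f-f^-$ and downward for $f^-$. The downward rays pass $x_0$ on opposite sides, so their mean is the principal value of $\int_{y_0}^{-\infty}f^-(x_0+iy)\,dy/y$. The left-hand sides for the two ends add up to the integral of $f_Q$ with respect to arc length. Each horizontal ray can be deformed onto the arcs $\fa+k$, $k\in\Z$. We obtain the mean of four paths in the tree, namely the limits of the paths between irrational points which approach the two roots from either side. If $a$ or $c$ is zero, its perturbed sign takes each value equally often. This proves the claim.

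Let $\Delta=dD$. If $z\in\fa$ and $ac\leq0$, then $|Q(z,1)|=|az+b+c\bar z|\gg|a|+|b|+|c|\gg\sqrt\Delta$. There are $O(\Delta^{1/2+\epsilon})$ forms with $ac<0$. For $a=0$ we have $\omega_Q\ll|b|/(|c|(|b|+|c|))$ with $b^2=\Delta$, and similarly for $c=0$. Hence $\Psi_{d,D}\ll\Delta^\epsilon$ on $\fa$.
\end{proof}

If $Y$ is positive definite, then $Y_w/\sqrt{|\Delta(Y)|}$ is the hyperbolic cosine of the distance from $w$ to the root of $Y$. The next lemma provides a distance which occurs in essentially only one way. It will prevent different singularities from cancelling.

\begin{lemma}\label{lem:isolate}
Let $W\subset\H$ be a nonempty finite union of $\GL_2(\Z)$-orbits. There is a point $w\in W$ with the following property. For every nonempty open interval $I$ there is a positive definite integral form $Y$, with $\chi_D(Y)\neq0$, $Y(w,1)\neq0$ and $\arg Y(w,1)\in I$, such that every pair $(w',Y')$ satisfying
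\begin{equation}\label{eq:coincide}
 w'\in W,\qquad Y'\in\sQ_{\Delta(Y)},\qquad Y'_{w'}=Y_w
\end{equation}
is $\GL_2(\Z)$-equivalent to $(w,Y)$.
\end{lemma}

\begin{proof}
The $\Q$-vector space $U_w:=\{X_w:X\in\Q^3\}$ depends only on the $\GL_2(\Q)$-orbit of $w$. Among the points of $W$ for which $\dim U_w$ is largest, choose $w$ with $\im w$ maximal.

Every rational isometry of $\Delta$ which preserves the cone of positive definite forms is induced by a primitive integral matrix $g$. By the Smith normal form, the isometry has denominator $|\det g|$. For a finite set $S$ of primes, call $g$ an \emph{$S$-matrix} if all prime factors of $\det g$ lie in $S$.

We first find a set $S$, containing the primes dividing $D$, with the following property. Each residue class in $\Z^3$ whose modulus is composed of primes in $S$ contains a positive definite $Y$, with $\arg Y(w,1)\in I$, for which every solution of \eqref{eq:coincide} is $(gw,gY)$ for some $S$-matrix $g$. It is enough to consider $w'$ in a finite set of orbit representatives.

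Suppose that $\dim U_w\geq2$. The positive definite forms in the residue class with $\arg Y(w,1)\in I$ have positive density in $\Z^3$, so we may discard sets of density zero. If $U_{w'}\neq U_w$, then $U_w\not\subset U_{w'}$, and \eqref{eq:coincide} confines $Y$ to a proper subspace. If $U_{w'}=U_w$, let $Z$ span the kernel of $X\mapsto X_{w'}$ on $\Q^3$. Either $Z=0$ or, by \eqref{eq:basic}, $\Delta(Z)>0$. There is a rational linear map $L:\Q^3\to Z^\perp$ with $(LX)_{w'}=X_w$, and \eqref{eq:coincide} implies that
\[
 Y'=LY+sZ,\qquad s\in\Q,\qquad s^2\Delta(Z)=\Delta(Y)-\Delta(LY).
\]
Unless $\Delta(X)-\Delta(LX)=\Delta(Z)s(X)^2$ identically for a rational linear form $s(X)$, the last equation is solvable only for $Y$ in a set of density zero. (For $Z\neq0$ this is Hilbert's irreducibility theorem \cite[Chapters 9 and 13]{S}.) In the remaining case, $Y'$ is the image of $Y$ under one of the isometries $X\mapsto LX\pm s(X)Z$. These are induced by matrices $g$ with $gw=w'$, and we put the primes dividing their determinants into $S$.

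Suppose that $\dim U_w=1$. Then $F=\Q(w)$ is imaginary quadratic and $U_w=(\im w)^{-1}\Q$. Since $Y_w\neq0$, only points with $U_{w'}=U_w$ can occur. These lie in $F$, so $w'=g_0w$ for a primitive integral matrix $g_0$. Choose $S$ so large that each $g_0$ is an $S$-matrix and that $X\mapsto(X(w,1),X_w\im w)$ identifies $\Z[1/S]^3$ with $\mathcal O_F[1/S]\oplus\Z[1/S]$. By Hecke's theorem on prime ideals in ray classes and sectors \cite{H}, each nonempty open subset of $\prod_{\ell\in S}F\otimes\Q_\ell$ contains a generator of a prime ideal of $\mathcal O_F[1/S]$ with argument in $I$. So our residue class contains a form $Y$ for which $Y(w,1)$ is such a generator. Adding a suitable large multiple of a form vanishing at $w$ makes $Y$ positive definite.

Given \eqref{eq:coincide}, let $Y''=g_0^{-1}Y'$. Then $Y''_w=Y_w$, so $|Y''(w,1)|=|Y(w,1)|$ by \eqref{eq:basic}. By unique factorization of ideals, $Y''(w,1)$ is $\varepsilon Y(w,1)$ or $\varepsilon\bar{Y(w,1)}$, where $\varepsilon$ is a unit of $\mathcal O_F[1/S]$ of norm one. The corresponding rotation or reflection of the first coordinate is an isometry which preserves $\Z[1/S]^3$ and $X_w$. It is therefore induced by an $S$-matrix which fixes $w$ and takes $Y$ to $Y''$. This completes the construction of $S$.

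We now choose the residue class. For $\ell\in S$ with $\ell\nmid D$, take $Y$ anisotropic modulo $\ell$. For $\ell\mid D$, take $Y$ sufficiently close to a form $[a,b,1]$ over $\Z_\ell$ with $b^2-4a=D$, $\ell\,\|\,a$ and $\ell\mid b$. (Use $b=2$ if $\ell=2$ and $D\equiv12\bmod16$, and $b=0$ otherwise.) Then $\Delta(Y)/D$ is a discriminant and $\chi_D(Y)\neq0$.

Let $(gw,gY)$ satisfy \eqref{eq:coincide}, where $g$ is an $S$-matrix, and put $m=|\det g|$. The lattice $\adj(g)\Z^2$ has index $m$ and contains a primitive vector $(r,s)$. Since $gY=m^{-1}Y\circ\adj(g)$ is integral, $m$ divides $Y(r,s)$. Our local conditions force $m$ to be squarefree and to divide $s$. Hence $\adj(g)\Z^2=\Z\oplus m\Z$, which means that $g\in\GL_2(\Z)\operatorname{diag}(m,1)$. It follows that $mw\in W$. Since $U_{mw}=U_w$, the choice of $w$ gives $m=1$.
\end{proof}

\section{Mock modular forms and Poincar\'e series}\label{sec:mock}
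We use the following known results. The forms $g_N$, $N\in\sD$, are a basis for the weakly holomorphic plus space of weight $3/2$ \cite{Z}. The forms $f_N=\sum_{d\in\sD}a(d,N)q^d$ of \cite{DIT} are mock modular with shadow $2g_N$, and $a(d,N)=a(N,d)$. By \cite[Theorem 2]{A}, for all $d\in\sD$ we have
\begin{equation}\label{eq:andersen}
 \Tr_{d,E}(j_m)=\sum_{k\mid m}\pfrac E{m/k}k\,a(d,k^2E).
\end{equation}
For $N=k^2E$, M\"obius inversion gives
\begin{equation}\label{eq:fN}
 a(d,N)=\Tr_{d,E}(\varphi_N),\qquad\varphi_N:=\frac1k\sum_{l\mid k}\mu(l)\pfrac El j_{k/l}.
\end{equation}
Cauchy's inequality, applied to the identity $1+\sum_mj_m(z)e(m\tau)=\frac{-j'(\tau)}{2\pi i(j(\tau)-j(z))}$ of \cite{AKN}, shows that
\begin{equation}\label{eq:jm}
 j_m(z)\ll e^{2\pi m(y+C)}\qquad(y\geq\tfrac14).
\end{equation}
Here and below $C$ is a constant which may change from line to line. By Lemma \ref{lem:arc} we obtain
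\begin{equation}\label{eq:adN}
 a(d,N)\ll_\epsilon d^\epsilon e^{C\sqrt N}.
\end{equation}

\begin{lemma}\label{lem:structure}
Let $\theta=\sum_{k\in\Z}q^{k^2}$. The mock modular forms are exactly the series $b_0\theta+\sum_{N\in\sD}b(N)f_N$ with $b(N)=O(e^{-BN})$ for every $B$. Such a series has shadow $2\sum\bar{b(N)}g_N$.
\end{lemma}

\begin{proof}
Write $j=q^{-1}+\sum_{k\geq0}c(k)q^k$ and $g_N=q^{-N}+B_0+B_3q^3+\cdots$. Comparing principal parts gives
\[
 g_{N+4}=j(4\tau)g_N-\sum_{0\leq4k<N}c(k)g_{N-4k}-B_0g_4-B_3g_1.
\]
On a compact set containing a horizontal segment of length one we have $B_0,B_3\ll\max|g_N|$, and induction gives $\max|g_N|\leq C^N$. So $\sum\bar{b(N)}g_N$ converges locally uniformly, as does $\sum b(N)f_N$ by \eqref{eq:adN}. Since $g\mapsto g^*$ is continuous for locally uniform convergence, the series is mock modular with the stated shadow.

Conversely, let $F$ have a shadow with principal part $2\sum\bar{b(N)}q^{-N}$. This converges on all of $\H$, so $b(N)=O(e^{-BN})$ for every $B$. The shadow of $F-\sum b(N)f_N$ has no principal part and therefore vanishes. This difference is then a holomorphic form of weight $1/2$ in the plus space, hence a multiple of $\theta$.
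\end{proof}

The $f_N$ remain independent under a much weaker decay condition.

\begin{proposition}\label{prop:independent}
Suppose that $\nu(N)=O(e^{-B\sqrt N})$ for every $B$, and that $\sum_{N\in\sD}\nu(N)a(d,N)=0$ for all $d\in\sD$ such that neither $d$ nor $dD$ is a square. Then $\nu=0$.
\end{proposition}

\begin{proof}
Let $E\neq1,D$. The symmetry of $a(d,N)$ and \eqref{eq:andersen} give $\sum_N\nu(N)\Tr_{N,E}(j_m)=0$ for all $m\geq1$. By Lemma \ref{lem:arc}, the holomorphic function $\Psi:=\sum_N\nu(N)\Psi_{N,E}$ satisfies $\int_\fa j_m\Psi\,dz=0$. The function $1-z^{-2}$ has the same property, and its own integral over $\fa$ is $-2$. So for some constant $C_0$, the function $\Psi-C_0(1-z^{-2})$ integrates to zero against every polynomial in $j$. It satisfies \eqref{eq:anti}, so the two halves of $\fa$ contribute equally. Since $j$ maps each half homeomorphically onto $[0,1728]$, the Weierstrass approximation theorem gives $\Psi=C_0(1-z^{-2})$ on $\fa$, and hence on $\H$.

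Suppose that $NE$ is not a square. Let $x$ be a root of the form $Q_0=[1,b,c]\in\sQ_{NE}$ with $b\in\{0,1\}$; note that $c<0$. We have just shown that $y\Psi(x+iy)\to0$ as $y\to0$. This limit may be taken term by term. Indeed, for $0<y\leq 1$ we have $y\,\omega_Q(x+iy)\ll_x1$ by \eqref{eq:basic}, while for $ac=0$ and $|a+c|\gg_x|b|$ we have $\omega_Q(x+iy)\ll_x|b|(a+c)^{-2}$. Only the integer multiples of $Q_0$ vanish at $x$, so we find that
\[
 \sum_{k\geq1}\pfrac Ek\frac{\nu(k^2N)}k=0.
\]
The same holds with $l^2N$ in place of $N$. Multiplying by $\mu(l)\ptfrac El/l$ and summing over $l$ gives $\nu(N)=0$. For every $N$ there is a suitable $E$, so $\nu=0$.
\end{proof}

We now split an arbitrary $f\in\sM$ into two Poincar\'e series. Choose $H\geq2$ such that $f$ is holomorphic for $y\geq H-1$, and let $\|f\|$ be the maximum of $|f|$ on $H-1\leq y\leq4H$. Let $\psi(z)=\psi_0(y-H)$, where $\psi_0$ is a fixed smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\varrho$ be a smooth function with bounded derivatives, supported in $|x|\leq1$, $y\geq\frac12$, which satisfies $\sum_{\gamma\in\Gamma}\varrho(\gamma z)=1$ and is constant near each singularity of $f$. We use one fixed $\varrho$ for all holomorphic $f$. Then $u:=(1-\psi)\varrho f$ has compact support, and
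\begin{equation}\label{eq:split}
 f(z)=\sum_{\gamma\in\Gamma}u(\gamma z)+\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\psi f)(\gamma z).
\end{equation}
For real forms $X$ with $\Delta(X)>0$, and for $R>0$, define
\begin{gather*}
 \phi(X):=\int_{S_X}\frac{u(z)\,dz}{X(z,1)},\qquad R_w(X):=\Res_{z=w}\frac{f(z)}{X(z,1)},\\
 J(x,R):=\int_0^\pi(\psi f)(x+Re^{i\vartheta})\frac{d\vartheta}{\sin\vartheta}=:\sum_{l\in\Z}J_l(R)e(-lx).
\end{gather*}
We also need the exponential sum
\[
 S_l(d,E;4c):=\sum_{\substack{b\bmod4c\\b^2\equiv dE\,(4c)}}\chi_E\big([c,b,\tfrac{b^2-dE}{4c}]\big)\,e\pfrac{lb}{2c}=S_{-l}(d,E;4c).
\]

\begin{lemma}\label{lem:split}
We have $2\pi\Tr_{d,E}(f)=A^\flat(d)+A^\sharp(d)+A^0(d)$, where
\[
 A^\flat(d):=\sum_{Q\in\sQ_{dE}}\chi_E(Q)\phi(Q),\qquad A^\sharp(d):=\frac1{\sqrt{dE}}\sum_{c\geq1}\sum_{l\neq0}J_l\bigg(\frac{\sqrt{dE}}{2c}\bigg)S_l(d,E;4c),
\]
and the following statements hold.
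\begin{enumerate}[\upshape(a)]
\item The function $\phi$ is even, homogeneous of degree $-1$, and supported where $|X|\ll H^C\sqrt{\Delta(X)}$. If $\eta_0\in C_c^\infty(\R)$ equals $1$ near $0$, then there is a smooth function $\phi_0$ such that
\[
 \phi(X)=\phi_0(X)-\pi i\sum_w\varrho(w)\sgn(X_w)\,\eta_0\big(X_w/\sqrt{\Delta(X)}\big)R_w(X).
\]
\item $J_l(R)=0$ for $R\leq H$, and $J_l^{(r)}(R)\ll_{r,B}\|f\|\,|l|^{-B}\log(2+R)$ for all $r,B\geq0$.
\item $A^0(d)=0$ unless $d=k^2E$, and $A^0(k^2E)\ll\|f\|/k$.
\end{enumerate}
In particular, $\Tr_{d,E}(f)\ll_{f,E,\epsilon}d^\epsilon$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:split} into \eqref{eq:trace} and unfold. The first series gives $A^\flat$. The second gives a sum over $\Gamma_\infty\backslash\sQ_{dE}$, in which the forms with $a\neq0$ contribute $A^\sharp$; here $J_0=0$ because $c_f(0)=0$. Forms with $a=0$ occur only if $d=k^2E$. Together with the terms $P_f(\gamma_\alpha z)$ they contribute
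\[
 A^0(k^2E)=\frac2{kE}\sum_{c\bmod kE}\pfrac EcV\Big({-\frac c{kE}}\Big),\qquad V(x):=\int_0^\infty(\psi f-P_f)(x+iy)\frac{dy}y.
\]
The periodic function $V$ has mean zero, and Cauchy's inequalities for the $c_f(m)$ give $V'\ll\|f\|$. Each class of $c$ modulo $E$ yields a Riemann sum for $V$ with $k$ points, and (c) follows.

For (a), the support condition follows from \eqref{eq:basic}. If $S_X$ passes close to a singularity $w$, the two integrals obtained by detouring on either side of $w$ are smooth in $X$ and differ by $2\pi i\varrho(w)R_w(X)$. Since $w$ lies to the left of $S_X$ exactly when $X_w<0$, the formula follows.

For (b) it suffices to bound all derivatives of $J(x,R)$ by $O(\|f\|\log(2+R))$. If $R\leq3H$, then $\sin\vartheta\geq\frac13$ on the support of the integrand, and we differentiate directly. If $R\geq3H$, write
\[
 \frac{d\vartheta}{\sin\vartheta}=\Big(\frac1{z-x-R}-\frac1{z-x+R}\Big)dz
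\]
and replace the part of the semicircle above height $H+1$ by its chord. The new path lies in $y\leq H+1$, and the abscissae $x\pm\sqrt{R^2-y^2}$ of its two sides have bounded derivatives. Differentiating now gives the bound.

Finally, the divisor bound shows that $O(d^{1/2+\epsilon})$ forms contribute to $A^\flat(d)$ and $A^\sharp(d)$, and each contributes $O(d^{-1/2+\epsilon})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Lemma \ref{lem:split} shows that $F_{f,D}$ converges, and (i) trivially implies (ii).

Suppose first that $f$ is holomorphic on $\H$. Then $c_f(-m)=O(e^{-Bm})$ for every $B$. By \eqref{eq:jm} the series $\sum c_f(-m)j_m$ converges locally uniformly, and it equals $f$ because the difference is holomorphic and vanishes at the cusp. Lemma \ref{lem:arc} and \eqref{eq:andersen} give
\[
 F_{f,D}=\sum_{k\geq1}\lambda_kf_{k^2D},\qquad\lambda_k=O(e^{-Bk})\ \text{ for every }B.
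\]
By Cauchy's inequality, the growth condition in (iii) holds if and only if $c_f(-m)=O(e^{-Bm^2})$ for every $B$. By \eqref{eq:lambda} and its inverse
\[
 c_f(-m)=\sum_{l\geq1}\mu(l)\pfrac Dl\frac{\lambda_{ml}}{ml},
\]
this is equivalent to $\lambda_k=O(e^{-Bk^2})$ for every $B$. Likewise, $f\in\C[j]$ if and only if almost all $\lambda_k$ vanish. Lemma \ref{lem:structure} now shows that (iii) implies (i). Conversely, suppose that $b_0\theta+\sum b(N)f_N$ is as in (ii). Proposition \ref{prop:independent} shows that $b(k^2D)=\lambda_k$ and that the other $b(N)$ vanish. This gives (iii) and the assertions about the shadow.

It remains to prove that (ii) fails when $f$ has a nonremovable singularity in $\H$. Fix a negative discriminant $n$ and a real number $t>0$, both to be chosen later. Fix also a nonzero smooth function $\eta\geq0$ supported in $[1,2]$. Constants may depend on $n$, $t$ and $\eta$. From now on $p$ denotes a prime with $p\equiv-1\pmod{4|n|D}$, so that $\ptfrac np=-1$ and $\ptfrac Dp=1$. The Sali\'e sum
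\[
 T_p(m):=\frac1{\sqrt p}\sum_{x=1}^{p-1}\pfrac xpe\pfrac{mx+n\bar{4x}}p,
\]
in which the bar denotes the inverse modulo $p$, satisfies (see \cite[Lemma 12.4]{IK})
\begin{equation}\label{eq:salie}
 |T_p(m)|\leq2,\qquad T_p(m)=0\quad\text{if }\ptfrac mp=1.
\end{equation}
For a sequence $A$ and a parameter $\xi\geq1$ we define
\[
 \Lambda_p(A):=\frac1p\sum_{m\geq1}A(4m)\,T_p(m)\,h\pfrac{\sqrt m}p,\qquad h(\rho):=\eta(\rho/\xi)\,e(2t\rho).
\]

We begin with a summation formula. For $X=[a,b,c]$ and $Y=[a',b',c']$ put
\[
 M(X):=\frac{\Delta(X)}{4E},\qquad\langle X,Y\rangle:=\frac{bb'-2ac'-2a'c}{2E},\qquad n_Y:=\frac{\Delta(Y)}E,
\]
and let $\widehat\Phi(Y):=\int_{\R^3}\Phi(X)e(-\langle X,Y\rangle)\,dX$.

\begin{lemma}\label{lem:poisson}
If $p\nmid E$ and $\Phi\in C_c^\infty(\R^3)$, then
\begin{equation}\label{eq:poisson}
 \frac1{p^2}\sum_{\substack{Q\in\Z^3\\M(Q)\in\Z}}\chi_E(Q)\,T_p(M(Q))\,\Phi(Q/p)=\frac i{2E^{3/2}}\sum_{Y\in\Z^3}\chi_E(Y)\widehat\Phi(Y)\Big(\mathbf 1_{n_Y\equiv n\,(p)}-\frac1p\Big).
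\end{equation}
\end{lemma}

\begin{proof}
The lattice $L=\{E[a,2b,c]:a,b,c\in\Z\}$ has index $2E^3$ in its dual $\Z^3$. The function $\chi_E$ is periodic modulo $L$, and by \cite[Proposition 4.2]{BO} (see also \cite[\S3]{AE}) we have
\[
 \sum_{Q\in\Z^3/L,\ M(Q)\in\Z}\chi_E(Q)\,e(\langle Q,Y\rangle)=E^{3/2}\chi_E(Y).
\]
Write the classes modulo $pL$ as $Q=pQ_1+Q_2$ with $Q_1\in\Z^3/L$ and $Q_2\in L/pL$. We have $\chi_E(Q)=\ptfrac Ep\chi_E(Q_1)$, and the sum over $Q_2$ below is a Gauss sum for the form $xE(b^2-ac)$. For $p\nmid x$ we obtain
\[
 \sum_{Q\in\Z^3/pL,\ M(Q)\in\Z}\chi_E(Q)\,e\pfrac{xM(Q)+\langle Q,Y\rangle}p=i(pE)^{3/2}\pfrac xp\chi_E(Y)\,e\pfrac{-n_Y\bar{4x}}p.
\]
Now apply Poisson summation over $pL$ and sum over $x$.
\end{proof}

The left side of \eqref{eq:poisson} equals $\Lambda_p(A^\flat)$ when $\Phi(X)=\phi(X)h(\sqrt{M(X)})$. For this $\Phi$, homogeneity gives
\begin{equation}\label{eq:osc}
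 \widehat\Phi(Y)=\xi^2\int\phi(X)\,\eta\big(\sqrt{M(X)}\big)\,e\Big(\xi\big(2t\sqrt{M(X)}-\langle X,Y\rangle\big)\Big)dX.
\end{equation}

\begin{proposition}\label{prop:small}
In the notation of Lemma \ref{lem:split}, suppose that $H\geq4t\sqrt E$. Then, uniformly in $f$, $E$, $H$, $p$ and $\xi$,
\[
 \Lambda_p(A^\sharp+A^0)\ll(HE)^C\|f\|\big(\xi^{-1}+\xi^Cp^{-1}\big).
\]
If $f$ is holomorphic on $\H$, the same bound holds for $\Lambda_p(A^\flat)$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:split}(c) gives $\Lambda_p(A^0)\ll\|f\|/p$. For $A^\sharp$ we use Kohnen's identity \cite[Proposition 3]{DIT},
\begin{equation}\label{eq:kohnen}
 S_l(d,E;4c)=\frac12\sum_{r\mid(l,c)}\pfrac Er\sqrt{\frac rc}\,K^+\Big(d,\frac{l^2E}{r^2};\frac{4c}r\Big).
\end{equation}
Here $K^+(d,N;4c)$ is $1-i$ or $2(1-i)$, according as $c$ is even or odd, times
\[
 \sum_{a\bmod4c}\pfrac{4c}a\varepsilon_a\,e\pfrac{da+N\bar a}{4c},
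\]
where $a\bar a\equiv 1\pmod{4c}$, and $\varepsilon_a$ is $1$ or $i$ according as $a\equiv1$ or $3\pmod4$. Hence the function $m\mapsto S_l(4m,E;4c)$ has period $c$, and its Fourier coefficients are $O(\sqrt{|l|/c})$. Write
\[
 S_l(4m,E;4c)\,T_p(m)=\sum_{k\bmod pc}\alpha(k)\,e\pfrac{km}{pc}.
\]
If $p\nmid c$, then $\alpha(k)\ll\sqrt{|l|/pc}$. If $p\mid c$, this bound is multiplied by $p$, but $\alpha(k)=0$ unless $p\mid k$. So $\alpha(k)\ll|k|\sqrt{|l|/pc}$ for every integer $k\neq0$. Put $R=p\xi\sqrt E/c$. Poisson summation in $m$, followed by the substitution $m=p^2\xi^2s$, gives
\[
 \Lambda_p(A^\sharp)=\frac\xi{2\sqrt E}\sum_{l\neq0}\sum_{c\geq1}\sum_{k\in\Z}\alpha(k)\int_1^4J_l(R\sqrt s)\,\eta(\sqrt s)\,e\Big(2t\xi\sqrt s+\frac{kp\xi^2s}c\Big)\frac{ds}{\sqrt s}.
\]
Only terms with $2R\geq H$ occur, and these have $R\geq1$ and $c\leq p\xi/(2t)$.

For $k\neq0$, the derivative of the phase is therefore at least $|k|p\xi^2/(2c)=|k|\xi R/(2\sqrt E)$ in absolute value, and its higher derivatives are at most of that order. By Lemma \ref{lem:split}(b), each integration by parts gains a factor $\sqrt E/(|k|\xi)$. After three integrations, these terms contribute
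\[
 \ll E\,\|f\|\,\xi^{-2}\sum_{c\leq p\xi\sqrt E}\frac{\log(2+p\xi\sqrt E/c)}{\sqrt{pc}}\ll E^{5/4}\|f\|\,\xi^{-3/2}.
\]

Now let $k=0$. All frequencies of $T_p$ have exact denominator $p$. So $\alpha(0)=0$ unless $c=pr$ with $r\mid l$, and then only the term $r$ of \eqref{eq:kohnen} contributes. Put $N=l^2E/r^2$. By quadratic reciprocity and the Chinese remainder theorem, the coefficient of $e(-mx/p)$ in $K^+(4m,N;4p)$ is $\ptfrac xpe(-N\bar{4x}/p)$ times a bounded factor independent of $x$. Since $N-n>0$, we get
\[
 \alpha(0)\ll\frac1p\bigg|\sum_{x=1}^{p-1}e\pfrac{(n-N)\bar{4x}}p\bigg|\leq\frac{N-n}p\ll\frac{l^2E}p.
\]
There are $O(\xi)$ such values of $c$, so these terms contribute $O((E\xi)^C\|f\|/p)$.

Finally, let $f$ be holomorphic. The maximum principle on $\Gamma\backslash\H$ gives $|f|\leq\|f\|$ for $\frac14\leq y\leq4H$. Thus $\phi$ is smooth, and its derivatives of any fixed order are $O((HE)^C\|f\|)$ on $1\leq M(X)\leq4$. If $p\mid E$, the trivial estimate suffices, because $p\leq E$. Otherwise we apply Lemma \ref{lem:poisson}.

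The gradient of $2t\sqrt{M(X)}-\langle X,Y\rangle$ with respect to $\langle\,,\rangle$ is $Z-Y$, where $Z=tX/\sqrt{M(X)}$. If $n_Y=n$, then $M(Y)<0<t^2=M(Z)$, and so $|Z-Y|\gg(HE)^{-C}(1+|Y|)$ on the support. Integration by parts in \eqref{eq:osc} shows that these $Y$ contribute $O((HE)^C\|f\|\xi^{-1})$. If $n_Y\neq n$, the last factor in \eqref{eq:poisson} is $O((1+|Y|)^2/p)$, and the bound $\widehat\Phi(Y)\ll(HE\xi)^C\|f\|(1+|Y|)^{-6}$ completes the proof.
\end{proof}

A singularity makes $\Lambda_p(A^\flat)$ larger than this.

\begin{proposition}\label{prop:large}
Suppose that $f\in\sM$ has a nonremovable singularity in $\H$, and let $E=D$. Then $n$ and $t$ can be chosen so that, for any fixed admissible $H$ and all large $\xi$,
\[
 \limsup_{p\to\infty}|\Lambda_p(A^\flat)|\gg\xi^{-1/2}.
\]
\end{proposition}

\begin{proof}
Each point $w\in\H$ gives coordinates
\[
 X_+:=\frac{X(w,1)}{2\sqrt D\,\im w}\in\C,\qquad X_-:=\frac{X_w}{2\sqrt D}\in\R.
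\]
In these coordinates $M(X)=|X_+|^2-X_-^2$ and $\langle X,Y\rangle=2\re(X_+\bar{Y_+})-2X_-Y_-$, and the Jacobian does not depend on $w$. Let $\Phi(X)=\phi(X)h(\sqrt{M(X)})$.

\emph{Step 1: averaging over $p$.} Fix $\xi$. We show that as $P\to\infty$, the average of $\Lambda_p(A^\flat)$ over our primes in $(P,2P]$ tends to
\begin{equation}\label{eq:limit}
 \mathcal L(\xi):=\frac i{2D^{3/2}}\sum_{Y\in\sQ_{nD}}\chi_D(Y)\widehat\Phi(Y).
\end{equation}
By Lemma \ref{lem:split}(a), $\Phi$ is the sum of a function in $C_c^\infty$ and finitely many terms $\sgn(X_w)\Phi_w(X)$ with $\Phi_w\in C_c^\infty$. For the smooth function the claim is immediate from Lemma \ref{lem:poisson}. In each of the other terms, replace $\sgn(X_w)$ by $\sigma(pX_w/\epsilon)$, where $\epsilon$ is small and $\sigma$ is a smooth odd function equal to $\sgn$ outside $[-1,1]$. This changes the left side of \eqref{eq:poisson} by
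\[
 O\big(p^{-2}\,\#\{Q\in\Z^3:|Q|\ll p,\ 0<|Q_w|<\epsilon\}\big).
\]
If $|w|^2$ and $\re w$ are both rational, the set is empty for small $\epsilon$. Otherwise $a|w|^2+b\re w$ is equidistributed modulo one as $(a,b)$ runs over large boxes, and the error is $O(\epsilon)+o(1)$ as $p\to\infty$.

By integration by parts, the Fourier transform of the smoothed term is
\[
 \ll(1+|Y_+|)^{-4}(1+|Y_-|)^{-1}(1+\epsilon|Y_-|/P)^{-1}.
\]
If $n_Y\neq n$, then $n_Y-n$ has $O(\log(2+|Y|))$ prime factors. The absolute value of the last factor in \eqref{eq:poisson} thus has average $O(P^{-1}\log P\,\log(2+|Y|))$, and all such $Y$ together contribute $O_\epsilon(P^{-1}\log^3P)$. For $n_Y=n$ we have $1+|Y_+|\gg|Y|$, so dominated convergence applies. Letting $P\to\infty$ and then $\epsilon\to0$ proves the claim.

\emph{Step 2: the residues.} Near $w$ write $f=\sum_l\alpha_w(l)s^{-l}$, where $s=(z-w)/(z-\bar w)$. We have
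\[
 \frac{dz}{X(z,1)}=\frac i{\sqrt D}\,\frac{ds}{X_+-2X_-s+\bar{X_+}s^2}.
\]
At the point $(X_+,X_-)=(\zeta,0)$, with $|\zeta|=1$, it follows that
\[
 R_w=\frac i{\sqrt D}\sum_{l\geq0}(-1)^l\frac{\alpha_w(2l+1)}{\zeta^{2l+1}},\qquad
 \frac{\partial R_w}{\partial X_-}=\frac{2i}{\sqrt D}\sum_{l\geq0}(-1)^l(l+1)\frac{\alpha_w(2l+2)}{\zeta^{2l+2}}.
\]
Put $\kappa=0$ if the first series is nonzero for some $w$, and $\kappa=1$ otherwise. Let $r_w(\zeta)$ be the value of $\partial^\kappa R_w/\partial X_-^\kappa$ at $(\zeta,0)$. Since $f$ has a singularity, some $r_w$ is nonzero. Each $r_w$ involves only negative powers of $\zeta$. Moreover, $r_w(Y_+/|Y_+|)$ depends only on the $\Gamma$-orbit of the pair $(w,Y)$, because $R_{\gamma w}(\gamma X)=R_w(X)$.

\emph{Step 3: letting $\xi\to\infty$.} Since $\Phi$ is even, we may restrict \eqref{eq:limit} to positive definite $Y$ and double the sum. Insert Lemma \ref{lem:split}(a) into \eqref{eq:osc}, taking the support of $\eta_0$ small. The function $\phi_0$ contributes $O(\xi^{-1})$, as in the proof of Proposition \ref{prop:small}. In the term belonging to $w$, the phase is $\xi$ times
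\[
 2t\sqrt{|X_+|^2-X_-^2}-2\re(X_+\bar{Y_+})+2X_-Y_-.
\]
The values $|Y_+|$, for $Y\in\sQ_{nD}$, have no finite accumulation point. So if $|Y_+|\neq t$, the gradient in $X_+$ is $\gg1+|Y|$ on the support. Integration by parts in $X_+$ shows that these $Y$ contribute $O(\xi^{-1})$.

There remain finitely many $Y$, with $|Y_+|=t$ and $Y_-=\sqrt{t^2-n/4}$. For these the derivative of the phase in $X_-$ does not vanish on the support. Integrate by parts in $X_-$ on both sides of $0$, and write $X_+=\rho e^{i\vartheta}Y_+/t$. Up to a nonzero constant factor, the contribution of $(w,Y)$ to \eqref{eq:osc} is
\[
 \frac{\varrho(w)\,\xi^2}{(\xi Y_-)^{\kappa+1}}\int_0^\infty\!\!\int_{-\pi}^{\pi}\rho^{-\kappa}\eta(\rho)\,r_w(e^{i\vartheta}Y_+/t)\,e\big(2t\xi\rho(1-\cos\vartheta)\big)\,d\vartheta\,d\rho+O(\xi^{-\kappa}).
\]
Away from $\vartheta=0$ the phase is not stationary in $\rho$. By stationary phase at $\vartheta=0$, the double integral equals
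\[
 e^{\pi i/4}(2t\xi)^{-1/2}\,r_w(Y_+/t)\int_0^\infty\rho^{-\kappa-1/2}\eta(\rho)\,d\rho+O(\xi^{-3/2}).
\]
The group $\Gamma$ acts freely on pairs $(w,Y)$ with $Y$ positive definite and $Y_+\neq0$, and $\sum_\gamma\varrho(\gamma w)=1$. We conclude that for some constant $C_1\neq0$,
\begin{equation}\label{eq:asymp}
 \mathcal L(\xi)=C_1\,\xi^{1/2-\kappa}\sum_{(w,Y)}\chi_D(Y)\,r_w(Y_+/t)+O(\xi^{-\kappa}).
\end{equation}
The sum is over $\Gamma$-orbits of pairs with $Y\in\sQ_{nD}$ and $Y_w=\sqrt{D(4t^2-n)}$.

\emph{Step 4: choosing $n$ and $t$.} Apply Lemma \ref{lem:isolate} to the set $W$ of points $w$ for which $r_w\neq0$ or $r_{-\bar w}\neq0$, and let $w$ be the point it provides. The function
\[
 r(\zeta):=r_w(\zeta)+r_{-\bar w}(\bar\zeta)
\]
is not identically zero, since the first term has only negative powers of $\zeta$ and the second only positive powers. Choose $I$ so that $r(e^{i\vartheta})\neq0$ for $\vartheta\in I$. Take $Y=[a,b,c]$ as in the lemma, and set $n=\Delta(Y)/D$ and $t=|Y_+|$. Then only the orbits of $(w,Y)$ and $(-\bar w,[a,-b,c])$ contribute to \eqref{eq:asymp}. The sum equals $\chi_D(Y)r(Y_+/t)$, or half of this if the two orbits coincide. It is nonzero in either case, so $|\mathcal L(\xi)|\gg\xi^{1/2-\kappa}\geq\xi^{-1/2}$ for large $\xi$.
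\end{proof}

We now finish the proof of Theorem \ref{thm:main}. Suppose that $f$ has a singularity and that $\sum A(d)q^d=b_0\theta+\sum b(N)f_N$ is as in (ii). Choose $n$ and $t$ by Proposition \ref{prop:large}. For $N=k^2E$, apply Proposition \ref{prop:small} to the function $\varphi_N$ of \eqref{eq:fN} with $H=2+4t\sqrt E$. By \eqref{eq:jm} we have $\|\varphi_N\|\ll e^{C\sqrt N}$, so
\[
 \Lambda_p\big(a(\,\cdot\,,N)\big)\ll e^{C\sqrt N}\big(\xi^{-1}+\xi^Cp^{-1}\big).
\]
This bound can be summed against $|b(N)|$.

The sequence $\Tr_{d,D}(f)-\sum_Nb(N)a(d,N)$ is $O(d^\epsilon)$ by Lemma \ref{lem:split} and \eqref{eq:adN}, and it is supported on the integers $k^2$ and $k^2D$. By \eqref{eq:salie}, only the $O(\xi)$ terms with $p\mid k$ contribute to its value under $\Lambda_p$, which therefore tends to $0$ as $p\to\infty$. Hence
\[
 \limsup_{p\to\infty}\big|\Lambda_p\big(\Tr_{\,\cdot\,,D}(f)\big)\big|\ll\xi^{-1}.
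\]
Now split the traces of $f$ itself by Lemma \ref{lem:split}, with $H\geq4t\sqrt D$. Proposition \ref{prop:small} bounds $\Lambda_p(A^\sharp+A^0)$, and we obtain $\limsup_p|\Lambda_p(A^\flat)|\ll\xi^{-1}$. For large $\xi$ this contradicts Proposition \ref{prop:large}. \qed

\section{Proof of Theorem \ref{thm:completion}}\label{sec:completion}
The twisted Siegel theta function
\[
 \Theta(\tau,z):=\sqrt v\sum_{d\equiv0,1(4)}\ \sum_{Q\in\sQ_{dD}}\chi_D(Q)\,e^{-4\pi vQ_z^2/D}\,q^d
\]
has weight $1/2$ for $\Gamma_0(4)$ in $\tau$, and it is $\Gamma$-invariant and of polynomial growth in $z$ (see \cite[\S4]{BO} and \cite{BFI}). Near a point $w$ it is a convergent power series in $s=(z-w)/(z-\bar w)$ and $\bar s$, locally uniformly in $\tau$, and the same is true of its derivatives in $\tau$. A monomial $s^k\bar s^{\,l}$ with $l\geq0$ has mean zero on $|s|=\rho$ unless $k=l$. The means of $f\Theta$ over these circles are therefore bounded as $\rho\to0$. So the principal value
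\[
 I(\tau):=\frac1{\pi\sqrt D}\int_{\Gamma\backslash\H}f(z)\Theta(\tau,z)\,d\mu
\]
exists and is a smooth function of weight $1/2$. We compute its Fourier expansion.

The form $Q=0$ contributes $\delta_{D,1}\pi^{-1}\sqrt v\int f\,d\mu$. For the other forms, put $\sigma(x)=\erf(2\sqrt{\pi v/D}\,x)$ and consider the $\Gamma$-invariant differential
\[
 \Omega_d:=\frac{f(z)}{4\pi}\sum_{0\neq Q\in\sQ_{dD}}\chi_D(Q)\big(\sigma(Q_z)-\sgn Q_z\big)\frac{dz}{Q(z,1)}.
\]
We have $\partial_{\bar z}Q_z=-iQ(z,1)/(2y^2)$. Away from its singularities, $\Omega_d$ therefore has exterior derivative
\[
 \frac{\sqrt v}{\pi\sqrt D}\,f(z)\sum_{0\neq Q\in\sQ_{dD}}\chi_D(Q)\,e^{-4\pi vQ_z^2/D}\,d\mu,
\]
whose integral is the remaining part of the coefficient of $q^d$ in $I$.

We apply Stokes' theorem. The cusp contributes nothing, because $f$ decays exponentially. For $d>0$ the function $\sgn Q_z$ is $-1$ to the left of $S_Q$ and $1$ to the right, so the jumps contribute
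\[
 \frac2{4\pi}\sum_{Q\in\Gamma\backslash\sQ_{dD}}\chi_D(Q)\int_{C_Q}f(z)\frac{dz}{Q(z,1)}=\Tr_{d,D}(f).
\]
If singularities of $f$ lie on $S_Q$, we first replace $\sgn Q_z$ by $1$ on small discs about them, then by $-1$, and average the two results. This produces the two indented paths in the definition of the trace, and it replaces $\sgn Q_z$ near such a point $w$ by $0=\sgn Q_w$.

Finally, each singularity of $f$ and each CM point of discriminant $dD$ contributes
\[
 -\frac1{|\Gamma_w|}\lim_{\rho\to0}\oint_{|s|=\rho}\Omega_d.
\]
Expand in powers of $s$ and $\bar s$. The integral of $s^k\bar s^{\,l}\,ds$ is $2\pi i\rho^{2l}$ if $k=l-1$, and zero otherwise. So only the terms with $l=0$ survive in the limit. Setting $\bar s=0$ replaces $\bar z$ by $\bar w$, and hence $Q_z$ by $Q_{z,w}$. These contributions therefore add up to $\beta_d(v)$, and $I$ is the function in the theorem. \qed

\end{document}
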